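\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The $q$-Baker--Forrester identity for real coupling]
{The multi-component $q$-Baker--Forrester identity for an arbitrary real coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $q$-Morris identity is the constant term form of the $q$-Selberg integral.
Baker and Forrester conjectured, and Zhou proved, a multi-component version in which the exponent is $c+1$ inside a component and $c$ between components.
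We show that, for $p$ components, this is the range $c<\gamma\le c+1/p$ of a product formula that holds for every real $\gamma>0$.
The exponents are read off from the Sturmian sequence of slope $\gamma$, and the product from a lattice polygon.
The formula follows from a theorem on the weights attached to periodic staircases, which gives a necessary and sufficient condition for this product to be the value of the constant term.
At $q=1$ no condition is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

We begin by recalling the identities that this paper extends.
Write $(y)_k=\prod_{j=0}^{k-1}(1-yq^j)$ and $[m]_t!=\prod_{j=1}^m(1-t^j)/(1-t)$, and let $\CT$ be the constant term in $x_1,\dots,x_n$.
For nonnegative integers $a,b$ and a matrix $\beta=(\beta_{ij})$ of nonnegative integers, put
\[
D(\beta;a,b)=\CT\prod_{i=1}^n(1/x_i)_a(qx_i)_b\prod_{1\le i<j\le n}(x_i/x_j)_{\beta_{ij}}(qx_j/x_i)_{\beta_{ji}}.
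\]
When $a=b=0$ and $\beta_{ij}$ depends only on $i$, this is the $q$-Dyson constant term, evaluated by Zeilberger and Bressoud \cite{ZB}; see \cite{BG} for variants.
When all the $\beta_{ij}$ equal $c$, it is given by the $q$-Morris identity
\begin{equation}\label{e-Morris}
D(\beta;a,b)=\prod_{m=0}^{n-1}\frac{(q)_{a+b+mc}(q)_{(m+1)c}}{(q)_{a+mc}(q)_{b+mc}(q)_c}.
\end{equation}
This was conjectured by Morris \cite{Morris} and proved by Habsieger \cite{Hab} and Kadell \cite{Kad}.
It is equivalent to Askey's $q$-Selberg integral, see \cite{FW}.

In 1998 Baker and Forrester \cite{BF} conjectured an extension in which the variables are divided into components.
Baratta \cite{Bar} treated $a=b=0$, and K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV} settled the case of one nontrivial component.
Zhou \cite{Zhou} proved the whole conjecture in 2025.
We state his recursion in solved form, regarding each variable of his distinguished set $N_0$ as a component of size one.

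\begin{thm}[Zhou]\label{t-Zhou}
Divide $\{1,\dots,n\}$ into intervals of sizes $n_1,\dots,n_p$.
Let $\beta_{ij}=c+1$ if $i$ and $j$ lie in the same interval, and $\beta_{ij}=c$ otherwise.
Let $\kappa_0\le\dots\le\kappa_{n-1}$ be the rearrangement of $(0,1,\dots,n_1-1,\dots,0,1,\dots,n_p-1)$. Then
\[
D(\beta;a,b)=\prod_{l=1}^p[n_l]_{q^{c+1}}!\;
\prod_{m=0}^{n-1}\frac{(q)_{a+b+mc+\kappa_m}(q)_{(m+1)c+\kappa_m}}{(q)_{a+mc+\kappa_m}(q)_{b+mc+\kappa_m}(q)_c}.
\]
\end{thm}

For one nontrivial component there are extensions of Aomoto type \cite{KNPV}, extensions with symmetric functions inserted \cite{XZ}, and a recent extension of AFLT type by Huang, Jiang and Zhou \cite{HJZ}.
All of them keep the matrix $\beta$ of Theorem~\ref{t-Zhou}.
Here we enlarge the class of matrices.

Let $\gamma>0$ be real, and put
\[
c=\ce{\gamma}-1,\qquad \sigma_k=\fl{k\gamma}-\fl{(k-1)\gamma}\in\{c,c+1\}\quad(k\in\Z).
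\]
Let $n_1\ge\dots\ge n_p\ge1$ have sum $n$, and let $\vartheta_l\in(0,1]$ be congruent to $l\gamma$ modulo $1$.
We take $\vartheta_1,\dots,\vartheta_p$ to be distinct.
Nothing is lost by this: if $\gamma$ has denominator $p'<p$, then $\sigma$ has period $p'$, and components whose indices agree modulo $p'$ merge into one.
Divide $\{1,\dots,n\}$ into intervals $N_1,\dots,N_p$ with $|N_l|=n_l$, placed from left to right in increasing order of $\vartheta_l$.

We define pairs $(\ell_1,r_1),\dots,(\ell_s,r_s)$ by reducing the vector $(n_1,\dots,n_p)$ to zero.
At step $k$, let $t$ be the number of nonzero entries and let $\ell_k$ be the index of the largest of $\vartheta_1,\dots,\vartheta_t$.
Put $r_k=\ce{\ell_k\gamma}$, and subtract $1$ from each of the last $\ell_k$ nonzero entries.
With $L_k=\ell_1+\dots+\ell_k$ and $R_k=r_1+\dots+r_k$, define the polygon $f$ on $[0,n]$ by
\begin{equation}\label{e-f}
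f(L_k)=R_k\quad(0\le k\le s),\qquad f\text{ is linear on each }[L_{k-1},L_k].
\end{equation}

\begin{thm}\label{t-real}
Let $\beta_{ij}=\sigma_{l'-l}$ for $i\in N_l$ and $j\in N_{l'}$. Then
\begin{equation}\label{e-real}
D(\beta;a,b)=\prod_{l=1}^p[n_l]_{q^{c+1}}!\;
\prod_{m=0}^{n-1}\frac{(q)_{a+b+\fl{f(m)}}\,(q)_{\ce{f(m+1)}-1}}{(q)_{a+\fl{f(m)}}\,(q)_{b+\fl{f(m)}}\,(q)_c}.
\end{equation}
\end{thm}

If $c<\gamma\le c+1/p$, then $\sigma_0=c+1$ and $\sigma_k=c$ for $0<|k|<p$, and \eqref{e-real} is the formula of Theorem~\ref{t-Zhou}.
If $\gamma=r/p$ in lowest terms and $n_1=\dots=n_p$, then $f(m)=m\gamma$, and \eqref{e-real} is a $q$-Morris identity with rational coupling.
For example, $\gamma=2/3$ gives $\fl{f(m)}=0,0,1,2,2,3,\dots$, which is not a sequence $mc+\kappa_m$ of Theorem~\ref{t-Zhou}.
The parameter $q$ matters here: both sides of \eqref{e-real} vanish at $q=1$ unless $r_k=c\ell_k+1$ for all $k$.

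Theorem~\ref{t-real} is a case of a more general result.
A \emph{staircase} of period $n$ is a weakly increasing map $h:\Z\to\Z$ with $h(i)>i$ and $h(i+n)=h(i)+n$.
Its matrix is
\[
\beta_{ij}=\#\{j'\equiv j\ (\mathrm{mod}\ n):\ i<j'<h(i)\}\qquad(1\le i,j\le n).
\]
We decompose $\Z$ into $n$-periodic sets $C_1,\dots,C_s$ as follows.
Put $U_1=\Z$. If $U_k\ne\emptyset$, define $h_k:U_k\to U_k$ by
\[
h_k(i)=\min\{j\in U_k:\ j\ge h(i)\}.
\]
Choose any cycle of $h_k$ modulo $n$, let $C_k\subseteq U_k$ be the union of its residue classes, and put $U_{k+1}=U_k\setminus C_k$.
Let $\ell_k$ be the length of the cycle, and define $r_k$ by $h_k^{\ell_k}(i)=i+r_kn$ for $i\in C_k$, where the exponent denotes iteration.
Define $L_k$, $R_k$ and $f$ as in \eqref{e-f}, and let $\nu_k$ be the least positive element of $U_k$.
We call $h$ \emph{anchored} if
\begin{equation}\label{e-anchor}
h_k^{\ell_k}(\nu_k)>r_kn\qquad(k=1,\dots,s).
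\end{equation}
This holds, for instance, if $\nu_k\in C_k$ for all $k$.

\begin{thm}\label{t-stair}
Let $h$ be a staircase with matrix $\beta$.
\begin{enumerate}
\item The identity
\begin{equation}\label{e-ratio}
D(\beta;a,b)=D(\beta;0,0)\prod_{m=0}^{n-1}\frac{(q)_{a+b+\fl{f(m)}}\,(q)_{\fl{f(m)}}}{(q)_{a+\fl{f(m)}}\,(q)_{b+\fl{f(m)}}}
\end{equation}
holds for all $a,b\ge0$ if and only if $h$ is anchored.
\item If $h$ is anchored and each $h_k$ has only one cycle modulo $n$, then
\[
D(\beta;a,b)=\prod_{i=1}^n\frac1{(q)_{\beta_{ii}}}\;
\prod_{m=0}^{n-1}\frac{(q)_{a+b+\fl{f(m)}}\,(q)_{\ce{f(m+1)}-1}}{(q)_{a+\fl{f(m)}}\,(q)_{b+\fl{f(m)}}}.
\]
\item In the limit $q\to1$, the identity \eqref{e-ratio} holds for every staircase.
\end{enumerate}
\end{thm}

A small staircase that is not anchored is given by $n=2$, $h(1)=2$, $h(2)=4$.
Its weight is $1-qx_2/x_1$, and
\[
D(\beta;a,b)=\qbinom{a+b}{a}^2\frac{(1-q)(1+q-q^{a+1}-q^{b+1})}{(1-q^{a+1})(1-q^{b+1})}.
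\]
We do not evaluate the constant term for general $q$ when $h$ is an arbitrary staircase that is not anchored.

The next consequence replaces the disjoint components of Theorem~\ref{t-Zhou} by overlapping intervals.
It also yields Theorem~\ref{t-Zhou} with the components in any order.

\begin{cor}\label{c-Hess}
Let $c\ge0$ be an integer, and let $H:\{1,\dots,n\}\to\{1,\dots,n\}$ be weakly increasing with $H(i)\ge i$.
For $i\ne j$ let $\beta_{ij}=c+1$ if $i<j\le H(i)$, and $\beta_{ij}=c$ otherwise.
Give $j=1,\dots,n$ in turn the least colour in $\{0,1,\dots\}$ not used on any $i$ with $i<j\le H(i)$, and let $\kappa_0\le\dots\le\kappa_{n-1}$ be the resulting colours. Then
\[
D(\beta;a,b)=\prod_{m=0}^{n-1}\frac{(q)_{a+b+mc+\kappa_m}(q)_{(m+1)c+\kappa_m}}{(q)_{a+mc+\kappa_m}(q)_{b+mc+\kappa_m}(q)_c}.
\]
\end{cor}

The proofs use neither \eqref{e-Morris} nor Theorem~\ref{t-Zhou}, but they build on earlier ideas.
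Recovering a constant term from its roots in one parameter is the approach of Gessel and Xin \cite{GX}, followed in \cite{Zhou}.
We locate the roots by interpolation on a geometric progression, in the spirit of \cite{KNPV}.
Our vanishing lemma rests on the Lagrange identity used by Good \cite{Good}; it plays the part that Cai's splitting \cite{Cai} plays in \cite[Section~3]{Zhou}.
Coefficients of graph polynomials were written as traces of transfer matrices in \cite{LSPG}.

Section~\ref{s-sketch} reduces the theorems to four lemmas.
Section~\ref{s-vanish} proves the one on vanishing coefficients, and Section~\ref{s-roots} the one on roots.
Section~\ref{s-zero} treats $a=b=0$.
Section~\ref{s-nec} shows that \eqref{e-anchor} is necessary.

\section{A sketch of the proofs}\label{s-sketch}

\subsection{The main steps}
Fix a staircase $h$. Extend the variables by $x_{i+n}=x_i/q$, and put
\[
W=\prod_{i=1}^n\ \prod_{i<j<h(i)}(1-x_i/x_j)
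=\prod_{i=1}^n(q)_{\beta_{ii}}\prod_{1\le i<j\le n}(x_i/x_j)_{\beta_{ij}}(qx_j/x_i)_{\beta_{ji}}.
\]
In the first product $i$ may run over any complete residue system.
There are four steps.
\begin{enumerate}
\item \textbf{Rationality:} after normalization, the constant term is a rational function of $q^b$ that is bounded at infinity.
\item \textbf{Poles:} vanishing coefficients of $W$ bound the orders of the poles.
\item \textbf{Roots:} if $h$ is anchored, we find as many roots as this bound allows poles, counting multiplicities.
\item \textbf{One value:} $\CT W$ is computed as a trace.
\end{enumerate}

\subsection{Cliques and the polygon}
Put
\[
O(i)=\{j: i<j<h(i)\},\qquad I(j)=\{i: i<j<h(i)\},\qquad I[j]=I(j)\cup\{j\}.
\]
These are intervals of integers.
A \emph{clique} is a set $Q\subset\Z$ with $j<h(i)$ for all $i,j\in Q$.
The sets $I[j]$ and $\{i\}\cup O(i)$ are cliques, and a nonempty clique $Q$ lies in $I[\max Q]$.

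\begin{lem}\label{l-cycle}
The map $h_k$ moves each point of $C_k$ forward by $r_k$ places in $C_k$, and $\gcd(\ell_k,r_k)=1$.
Every clique contains at most $r_k$ points of $C_k$, and $I[j]$ contains exactly $r_k$ if $j\in U_k$.
\end{lem}

\begin{proof}
The map $h_k$ restricts to an increasing bijection of $C_k$, so it is a shift by some number of places.
Translation by $n$ is the shift by $\ell_k$ places, so this number is $r_k$.
It is coprime to $\ell_k$ because the residue classes of $C_k$ form one cycle.
If $j\in U_k$, then $C_k\cap I[j]=\{i\in C_k: i\le j<h_k(i)\}$, which has $r_k$ elements.
For a clique $Q$ meeting $C_k$, apply this to $j=\max(Q\cap C_k)$.
\end{proof}

So the largest size of a clique is $\omega:=R_s$.
Put $S_k=C_1\cup\dots\cup C_k$. For an integer $d$ with $R_{k-1}\le d\le R_k$, define
\[
w_d=\mathbf 1_{S_{k-1}}+\frac{d-R_{k-1}}{r_k}\,\mathbf 1_{C_k},\qquad \mu(d)=w_d([1,n])=f^{-1}(d),
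\]
where $w(A)=\sum_{j\in A}w(j)$. By Lemma~\ref{l-cycle},
\begin{equation}\label{e-w}
0\le w_d\le1,\qquad w_d(Q)\le d\ \text{ for cliques }Q,\qquad w_d(I[j])=d\ \text{ for }j\in U_k.
\end{equation}
The same lemma shows that the $(L_k,R_k)$ are the only lattice points on the graph of $f$.
Put $\mu(d)=n$ for $d>\omega$, and
\[
\delta_d=n-\ce{\mu(d)}=\#\{0\le m<n:\ \fl{f(m)}\ge d\}\qquad(d\ge1).
\]

\subsection{The rationality}
Let $u,v$ be indeterminates. Define a linear functional $\phi=\phi_{u,v}$ on Laurent polynomials in $x$ by
\begin{equation}\label{e-phi}
\phi(x^k)=\prod_{j=0}^{k-1}\frac{u-q^j}{1-q^{j+1}v},\qquad
\phi(x^{-k})=\prod_{j=0}^{k-1}\frac{q(v-q^j)}{1-q^{j+1}u}\qquad(k\ge0).
\end{equation}
The $q$-binomial theorem gives $(1/x)_a(qx)_b=\sum_k(-1)^kq^{\binom k2}\qbinom{a+b}{a-k}x^{-k}$. Hence
\begin{equation}\label{e-one}
\CT_x\,F(x)(1/x)_a(qx)_b=\qbinom{a+b}{a}\phi_{q^a,q^b}(F).
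\end{equation}
Let $\Phi(u,v)$ be the result of applying $\phi$ to $W$ in each of $x_1,\dots,x_n$. Then
\[
D(\beta;a,b)\prod_{i=1}^n(q)_{\beta_{ii}}=\qbinom{a+b}{a}^n\Phi(q^a,q^b).
\]
So \eqref{e-ratio} holds for all $a,b$ if and only if
\begin{equation}\label{e-Phi}
\Phi(u,v)=(\CT W)\prod_{d\ge1}\left(\frac{(1-q^duv)(1-q^d)}{(1-q^du)(1-q^dv)}\right)^{\delta_d}.
\end{equation}
We regard $\Phi$ as a rational function of $v$ over $\Q(q,u)$.

\subsection{Four lemmas}
A \emph{translate} of $h$ is a staircase $i\mapsto h(i+y)-y$, with the sets $C_k$ translated accordingly. It has the same polygon.

\begin{lem}\label{l-poles}
For $d\ge1$, every monomial $x_1^{k_1}\cdots x_n^{k_n}$ of $W$ has at most $\delta_d$ exponents $k_i\ge d$.
\end{lem}

\begin{lem}\label{l-roots}
Let $d\ge1$. If $h$ is anchored, then $\Phi$ vanishes to order at least $\delta_d$ at $v=q^{-d}/u$.
For arbitrary $h$, the same holds for some translate of $h$, which may depend on $d$.
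\end{lem}

\begin{lem}\label{l-zero}
If each $h_k$ has only one cycle modulo $n$, then $\CT W=(q)_\omega\big/\prod_{k=1}^s(1-q^{R_k})$.
\end{lem}

\begin{lem}\label{l-nec}
If \eqref{e-Phi} holds, then $h$ is anchored.
\end{lem}

\subsection{Proof of Theorem~\ref{t-stair}}
(1) Necessity is Lemma~\ref{l-nec}. Suppose that $h$ is anchored.
The function $\phi(x^k)$ has degree $-k$ in $v$, and $W$ is homogeneous of degree $0$. So $\Phi$ is bounded at $v=\infty$.
The finite poles of $\phi(x^k)$ are simple and lie at $v=q^{-d}$ with $1\le d\le k$.
By Lemma~\ref{l-poles}, the pole of $\Phi$ at $q^{-d}$ has order at most $\delta_d$.
By Lemma~\ref{l-roots}, the quotient of $\Phi$ by the product over $d$ in \eqref{e-Phi} therefore has no pole, and is independent of $v$.
At $v=1$ the product equals $1$.
Also $\Phi(u,1)=\CT W$, because $\phi_{u,1}$ kills negative powers and every nonconstant monomial of $W$ has a negative exponent.
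This proves \eqref{e-Phi}.

(2) For $1\le m\le n$ we have $\ce{f(m)}-1=\fl{f(m)}$ unless $m$ is one of the $L_k$. So Lemma~\ref{l-zero} gives
\[
(\CT W)\prod_{m=0}^{n-1}(q)_{\fl{f(m)}}=\prod_{m=1}^n(q)_{\ce{f(m)}-1}.
\]
Now use (1).

(3) Fix $a\in\mathbb R\setminus\Z$ and let $q\uparrow1$.
Then $\Phi(q^a,q^b)/\prod_i(q)_{\beta_{ii}}$ converges, locally uniformly in $b\in\mathbb C\setminus\Z$, to a rational function $\Phi_1(a,b)$.
This function arises from $\prod_{i\ne j}(1-x_i/x_j)^{\beta_{ij}}$ by the substitutions
\[
x^k\mapsto\prod_{j=0}^{k-1}\frac{j-a}{b+j+1},\qquad x^{-k}\mapsto\prod_{j=0}^{k-1}\frac{j-b}{a+j+1}
\]
in each variable.
Translating $h$ only permutes the variables in this product, so it does not change $\Phi_1$.
We may thus use a different translate for each $d$.
By Lemma~\ref{l-roots} and the convergence of derivatives, $\Phi_1$ vanishes to order at least $\delta_d$ at $b=-a-d$ for every $d$.
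The argument of (1), with $b$ as the variable, gives
\[
\Phi_1(a,b)=\Phi_1(0,0)\prod_{d\ge1}\left(\frac{d\,(a+b+d)}{(a+d)(b+d)}\right)^{\delta_d}.
\]
By rationality in $a$, this holds for all integers $a,b\ge0$, and it is \eqref{e-ratio} at $q=1$. \qed

\subsection{Proofs of Theorem~\ref{t-real} and Corollary~\ref{c-Hess}}
If a Laurent polynomial $F$ is symmetric in the variables indexed by a set $N$, then
\begin{equation}\label{e-sym}
\CT F\prod_{\substack{i<j\\ i,j\in N}}(1-x_i/x_j)(1-tx_j/x_i)=[\,|N|\,]_t!\;\CT F\prod_{\substack{i<j\\ i,j\in N}}(1-x_i/x_j).
\end{equation}
To see this, average over the permutations $\pi$ of $N$ and use
$\sum_\pi\pi\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}=[\,|N|\,]_t!$ \cite[III (1.4)]{Mac}, for general $t$ and for $t=0$.

\begin{proof}[Proof of Theorem~\ref{t-real}]
Put $\theta_i=\vartheta_l$ for $i\in N_l$, extend by $\theta_{i+n}=\theta_i+1$, and define the staircase
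\[
h(i)=\min\{j:\ \theta_j\ge\theta_i+\gamma\}.
\]
For $i\in N_l$ and $j\in N_{l'}$ with $l\ne l'$, its matrix entry is $\ce{\gamma-\{(l'-l)\gamma\}}=\sigma_{l'-l}$, where $\{\cdot\}$ is the fractional part.
Inside a component the entry is $c+1$ for $i<j$ and $c$ for $i\ge j$.
By \eqref{e-sym} with $t=q^{c+1}$, the constant term in \eqref{e-real} is $\prod_l[n_l]_{q^{c+1}}!$ times that of $h$.
It remains to identify the cycles and to check the hypotheses of Theorem~\ref{t-stair}(2).

Suppose inductively that the numbers $|U_k\cap N_l|$ form the vector reached before step $k$, whose nonzero entries are the first $t$.
Work modulo $n$.
For $l<t$, the map $h_k$ sends $U_k\cap N_l$ to the first point of $U_k\cap N_{l+1}$, and increases $\theta$ by exactly $\gamma$.
For $i\in N_t$ and $1\le l\le t$, the first translate of $N_{t+1-l}$ at or beyond $\theta_i+\gamma$ lies at distance $1-\vartheta_l$ from it.
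This is least when $l$ is the index $\ell$ of the largest of $\vartheta_1,\dots,\vartheta_t$.
So $h_k$ has exactly one cycle, formed by the first points of $U_k$ in $N_{t+1-\ell},\dots,N_t$.
Along it $\theta$ increases by $\ell\gamma+1-\vartheta_\ell=\ce{\ell\gamma}$.
This agrees with step $k$ of the introduction.

The point $\nu_k$ is the first point of $U_k\cap N_m$, where $\vartheta_m$ is the least of $\vartheta_1,\dots,\vartheta_t$.
Now $\vartheta_{m+\ell}$ equals either $\vartheta_m+\vartheta_\ell>\vartheta_\ell$ or $\vartheta_m+\vartheta_\ell-1\le\vartheta_m$.
Both are impossible if $m+\ell\le t$.
Hence $m>t-\ell$, so $\nu_k\in C_k$ and $h$ is anchored.
\end{proof}

The ordering of the sizes is needed.
For $\gamma=2/3$ and sizes $(1,2,2)$, the values of $h$ on $1,\dots,5$ are $4,4,6,8,8$.
Here $\ell_2=r_2=1$ and $h_2(\nu_2)=h_2(2)=5$, so \eqref{e-ratio} fails.

\begin{proof}[Proof of Corollary~\ref{c-Hess}]
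Take $h(i)=H(i)+cn+1$ for $1\le i\le n$. Its matrix is $\beta$, with $\beta_{ii}=c$.
Modulo $n$, the map $h_k$ sends $i$ to the least element of $U_k\cap(H(i),n]$, or to $\nu_k$ if there is none.
So it has one cycle, which passes through $\nu_k$ and consists of the points of colour $k-1$.
Moreover $r_k=c\ell_k+1$.
Thus $\fl{f(m)}=mc+\kappa_m$ and $\ce{f(m+1)}-1=(m+1)c+\kappa_m$, and Theorem~\ref{t-stair}(2) applies.
\end{proof}

Taking $H(i)$ to be the last point of the component of $i$ and using \eqref{e-sym}, we recover Theorem~\ref{t-Zhou}.

\section{Vanishing coefficients}\label{s-vanish}

We first prove a version of Lemma~\ref{l-poles} in which the function $w_d$ is replaced by a set.
We then reach $w_d$ by multiplying the period by a large prime.
For an $n$-periodic set $A$, write $\|A\|=|A\cap[1,n]|$.

\begin{lem}\label{l-set}
Let $n\ge\omega$, and let $T$ be an $n$-periodic set that meets every clique in at most $d$ points.
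Then every monomial of $W$ has at least $\|T\|$ exponents less than $d$.
\end{lem}

\begin{proof}
For disjoint $n$-periodic sets $A$ and $E$, put
\[
F_{A,E}=\prod_{i\in A\cap[1,n]}\Big(x_i^{|O(i)\cap E|}\prod_{j\in O(i)\cap A}(1-x_i/x_j)\Big).
\]
Call a monomial of $F_{A,E}$ \emph{large} if every $x_i$ with $i\in A\cap[1,n]$ has exponent at least $d$. We claim:
\begin{equation}\label{e-claim}
\text{if $T\subseteq A\cup E$ and $\|E\|<\|T\|$, then $F_{A,E}$ has no large monomial.}
\end{equation}
This proves the lemma.
Indeed, if $A\cup E=\Z$, then $W/F_{A,E}$ is a Laurent polynomial with no positive power of any $x_i$, $i\in A$.
So a monomial of $W$ whose exponents less than $d$ are indexed by $E$ yields a large monomial of $F_{A,E}$.

We prove \eqref{e-claim} by induction on $\|A\cup E\|$.
Suppose first that $E\subseteq T$.
Then $|O(i)\cap E|\le d$ for all $i$, with strict inequality on the nonempty set $T\setminus E\subseteq A$.
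So $F_{A,E}$ is homogeneous of degree less than $d\|A\|$, and has no large monomial.

Otherwise choose $g\in E\setminus T$, and put $E_0=E\setminus(g+n\Z)$ and $J=I(g)\cap A$.
If $J=\emptyset$, then $F_{A,E}=F_{A,E_0}$ and induction applies.
If not, multiply $F_{A,E}$ by Lagrange's identity
\[
1=\sum_{i\in J}\ \prod_{j\in J\setminus\{i\}}(1-x_j/x_i)^{-1}.
\]
Fix $i\in J$, and put $A'=A\setminus(i+n\Z)$, $E'=E_0\cup(i+n\Z)$ and $B=(I(i)\cup O(i))\cap A$.
Since $J$ is a clique, $J\setminus\{i\}\subseteq B$.
Write $\doteq$ for equality up to a sign and powers of $q$ and $x_i$.
Comparing factors, and using $1-x_j/x_i\doteq x_j(1-x_i/x_j)$, we find
\[
F_{A,E}\doteq F_{A',E'}\prod_{j\in J\setminus\{i\}}x_j\prod_{j\in B}(1-x_i/x_j).
\]
So the term indexed by $i$ is
\[
F_{A,E}\prod_{j\in J\setminus\{i\}}(1-x_j/x_i)^{-1}\doteq F_{A',E'}\prod_{j\in B\setminus J}(1-x_i/x_j).
\]
The last product has no positive power of a variable indexed by $A'$.
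Hence a large monomial of $F_{A,E}$ yields one of $F_{A',E'}$ for some $i$.
But $\|E'\|=\|E\|$, and $A'\cup E'=(A\cup E)\setminus(g+n\Z)$ still contains $T$.
Induction excludes such a monomial.
\end{proof}

An \emph{edge} is a pair $(i,j)$ with $i<j<h(i)$.
For a set $\mathcal E$ of edges, let $k_i(\mathcal E)$ be the outdegree minus the indegree of $i$.
Let $e(\mathcal E)$ be the number of $(i,j)\in\mathcal E$ with $i\le0<j$. Expanding $W$ gives
\begin{equation}\label{e-edges}
W=\sum_{\mathcal E}(-1)^{|\mathcal E/n\Z|}\,q^{e(\mathcal E)}\prod_{i=1}^nx_i^{k_i(\mathcal E)},
\end{equation}
where $\mathcal E$ runs over the $n$-periodic sets of edges.

\begin{proof}[Proof of Lemma~\ref{l-poles}]
All exponents are less than $\omega$, so we may assume that $d\le\omega$.
Let $q^ex_1^{k_1}\cdots x_n^{k_n}$ have coefficient $C\ne0$ in $W$, and extend $k_i$ periodically.
Let $\rho\ge\omega$ be an odd prime not dividing $C$.
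Regard $h$ as a staircase of period $\rho n$, and let $W'$ be its weight.

By \eqref{e-edges}, the coefficient $C'$ of $q^e\prod_{i=1}^{\rho n}x_i^{k_i}$ in $W'$ is a signed count of the $\rho n$-periodic sets $\mathcal E$ with $e(\mathcal E)=e$ and $k_i(\mathcal E)=k_i$ for all $i$.
Since $k_1+\dots+k_n=0$, such a set has as many edges with $i\le n<j$ as with $i\le0<j$.
So translation by $n$ permutes these sets, and it preserves their signs.
Its orbits have size $1$ or $\rho$.
Its fixed points are the sets counted by $C$, with the same signs because $\rho$ is odd.
Therefore $C'\equiv C\pmod\rho$, and $C'\ne0$.

Now let
\[
T=\big\{1\le j\le\rho n-\omega:\ \fl{w_d([1,j])}>\fl{w_d([1,j-1])}\big\}+\rho n\Z.
\]
An interval $I[j]$ meets at most one translate of $[1,\rho n-\omega]$ by $\rho n\Z$.
By \eqref{e-w} it therefore contains at most $d$ points of $T$.
Also $T$ has more than $\rho\mu(d)-\omega-1$ points in a period.
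Lemma~\ref{l-set}, applied to $W'$, gives
\[
\rho\cdot\#\{1\le i\le n:\ k_i<d\}>\rho\mu(d)-\omega-1.
\]
Letting $\rho\to\infty$, we see that at least $\ce{\mu(d)}$ of the $k_i$ are less than $d$.
\end{proof}

\section{The roots}\label{s-roots}

\subsection{Roots and chains}
A \emph{chain} is a set of integers $y_1<\dots<y_M$, pairwise incongruent modulo $n$, with $y_{t+1}\ge h(y_t)$ for all $t<M$.
A chain meets a clique in at most one point.
Let $M(d)$ be the largest size of a chain in $[1,dn]$.

\begin{lem}\label{l-order}
The function $\Phi$ vanishes to order at least $n-M(d)$ at $v=q^{-d}/u$.
\end{lem}

\begin{proof}
From \eqref{e-one} and $(1/x)_a(q^a/x)_d=(1/x)_{a+d}$ we get
\[
\phi_{u,v}\big((u/x)_dF\big)=\frac{(quv)_d}{(qu)_d}\,\phi_{q^du,v}(F).
\]
For $F\in\Q(q,u)[x^{\pm1}]$, let $\bar F$ be the polynomial of degree less than $d$ that agrees with $F$ at $u,uq,\dots,uq^{d-1}$.
Put $\phi'(F)=\phi(\bar F)$ and $\phi''=\phi-\phi'$.
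Then $\phi'$ is a combination of the evaluations at these $d$ points, with coefficients regular at $v=q^{-d}/u$.
Since $(u/x)_d$ divides $F-\bar F$, every value of $\phi''$ vanishes at $v=q^{-d}/u$.

Expand $\Phi$ as a sum over $A\subseteq\{1,\dots,n\}$, applying $\phi'$ to the variables indexed by $A$ and $\phi''$ to the others.
The term indexed by $A$ vanishes to order at least $n-|A|$.
If it is nonzero, then $W$ survives some substitution $x_i=uq^{m_i}$ for $i\in A$, with $0\le m_i<d$.
This substitution makes $x_{i+m_in}=u$, so no edge joins two of the points $i+m_in$.
They form a chain in $[1,dn]$, whence $|A|\le M(d)$.
\end{proof}

\subsection{Tight partitions}
Let $0\le d\le\omega$.
Consider a partition of an interval of integers into intervals, each designated a \emph{single} or a \emph{block}.
We call it \emph{$d$-tight} if every single is a set $\{j\}$ with $w_d(j)=1$, and every block is a clique $Q$ with $w_d(Q)=d$.

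Define a partition $\Gamma_k(y)$ of $(-\infty,y]$ from right to left.
If the largest remaining point $j$ lies in $S_{k-1}$, cut off the single $\{j\}$. Otherwise cut off the block $I[j]$.
By \eqref{e-w}, $\Gamma_k(y)$ is $d$-tight for $R_{k-1}\le d\le R_k$.

\begin{lem}\label{l-M}
For $1\le d\le\omega$ we have $M(d)\le\mu(d)+1$.
The inequality is strict if $[1,\rho n]$ has a $d$-tight partition for some $\rho\ge1$.
\end{lem}

\begin{proof}
Let $Y\subseteq[1,dn]$ be a chain of size $M(d)$, and put $V=Y+n\Z$.
Each translate $Y+en$ meets a clique $[i,j]$ at most once, and only if $i-dn\le en<j$. So
\[
|V\cap[i,j]|\le d+|n\Z\cap[i,j)|.
\]
Summing over the parts of a $d$-tight partition of $[y',y]$ gives
\[
|V\cap[y',y]|\le w_d([y',y])+|n\Z\cap[y',y)|.
\]
The partitions $\Gamma_k(y)$ supply arbitrarily long intervals of this kind, so $M(d)\le\mu(d)+1$.
For the interval $[1,\rho n]$ we obtain $\rho M(d)\le\rho\mu(d)+\rho-1$.
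\end{proof}

\begin{lem}\label{l-tight}
If $h$ is anchored and $0\le k\le s$, then $[1,\rho n]$ has an $R_k$-tight partition for some $\rho\ge1$.
\end{lem}

\begin{proof}
For $k=0$, make every point a block.
Let $k\ge1$, and let $\Gamma'$ be an $R_{k-1}$-tight partition of $[1,\rho n]$.
Repeating it periodically, we may assume that $r_k$ divides $\rho$.

Let $\Gamma$ consist of the parts of $\Gamma_k(\rho n)$ that meet $[1,\rho n]$, and let $Q_1,\dots,Q_t$ be its blocks from left to right.
Their right ends $j_1,\dots,j_t$ lie in $U_k\cap[1,\rho n]$ and satisfy $h_k(j_i)\le j_{i+1}$.
By \eqref{e-anchor}, $h_k^{\ell_k}(\nu_k)\ge\nu_k+r_kn$.
Iterating this and using monotonicity gives $t\le\rho\ell_k/r_k$.

We claim that $[1,\rho n]$ has an $R_{k-1}$-tight partition with at most $t$ blocks.
Either $\Gamma$ or $\Gamma'$ will do, unless $\min Q_1\le0$ and $\Gamma'$ has more than $t$ blocks.
In that case let $Q'_1,Q'_2,\dots$ be the blocks of $\Gamma'$, and set $\min Q_{t+1}=\rho n+1$.
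There is an $i$ with $1\le i\le t$ such that
\[
\min Q_i<\min Q'_i,\qquad \min Q'_{i+1}\le\min Q_{i+1}.
\]
Put $y=\max(Q_i\cup Q'_i)$ and $Q=[\min Q'_i,y]$.
The interval $Q$ equals $Q'_i$ or lies in $Q_i$, so it is a clique.
It contains $Q'_i$, so $w_{R_{k-1}}(Q)=R_{k-1}$.
Since $\max Q_i\le y<\min Q_{i+1}$, the point $y$ is the right end of a part of $\Gamma$.
The parts of $\Gamma'$ to the left of $Q$, the block $Q$, and the parts of $\Gamma$ to the right of $Q$ prove the claim.

In such a partition, the $\rho\ell_k$ points of $C_k\cap[1,\rho n]$ all lie in blocks.
There are at most $\rho\ell_k/r_k$ blocks, each with at most $r_k$ of these points.
So each block has exactly $r_k$ of them, and the partition is $R_k$-tight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-roots}]
We may assume that $R_{k-1}<d\le R_k$ for some $k$.
By Lemma~\ref{l-order} it suffices to have $M(d)\le\ce{\mu(d)}$.
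If $d<R_k$, then $\mu(d)$ is not an integer, and Lemma~\ref{l-M} gives this bound.
If $d=R_k$ and $h$ is anchored, it follows from Lemmas~\ref{l-M} and~\ref{l-tight}.
For arbitrary $h$, two parts of $\Gamma_k(0)$ have right ends $y$ and $y+\rho n$ with $\rho\ge1$.
Then $(y,y+\rho n]$ has a $d$-tight partition, and Lemma~\ref{l-M} applies to the translate $i\mapsto h(i+y)-y$.
\end{proof}

\section{The case $a=b=0$}\label{s-zero}

Translating $h$ only permutes and rescales the variables of $W$.
In proving Lemma~\ref{l-zero} we may therefore assume that $|I[n]|=\omega$.
For a degree-preserving linear map $T$ of a graded space, let $\Tr T$ be the sum over $e$ of $q^e$ times the trace in degree $e$.

\subsection{A transfer operator}
Let $\xi_j$, $j\in\Z$, be independent variables, and put $A_j=\Q[\xi_i: i\in I[j]]$.
Since $I(j)\subseteq I[j-1]$, we can define
\[
T_j:A_j\to A_{j-1},\qquad T_jF=\CT_{\xi_j}F\prod_{i\in I(j)}(1-\xi_i/\xi_j).
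\]
This map is linear over the $\xi_i$ with $i\in I(j)$.
It sends $\xi_j^m$ to $(-1)^me_m(\xi_i: i\in I(j))$, where $e_m$ is the elementary symmetric polynomial.
Let $\tau(\xi_i)=\xi_{i+n}$, and let $T=\tau T_1\cdots T_n$, acting on $A_n$. We claim that
\begin{equation}\label{e-trace}
\CT W=\Tr T.
\end{equation}
Indeed, the diagonal entry of $T$ at a monomial $\xi^\alpha$ is the signed count of the $n$-periodic edge sets $\mathcal E$ with
\[
\prod_i\xi_i^{\alpha_i}\prod_{(i,j)\in\mathcal E,\ 1\le j\le n}\xi_i/\xi_j=\prod_i\xi_i^{\alpha_{i+n}}.
\]
The exponents at $i\le0$ give a recursion that forces $\alpha_i=\#\{j>n:(i,j)\in\mathcal E\}$ for all $i\le n$.
So $\xi^\alpha$ has degree $e(\mathcal E)$.
The exponents at $1\le i\le n$ then say that $k_i(\mathcal E)=0$.
Thus \eqref{e-trace} follows from \eqref{e-edges}.

\subsection{Adding symmetric variables}
Let $X_j$ be an alphabet of $\omega-|I[j]|$ new variables, and let $B_j$ be the ring of symmetric polynomials in $X_j$ over $A_j$.
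Then $B_n=A_n$ and $B_0=A_0$.
The alphabet
\[
X'_j=X_{j-1}\cup\{\xi_i:\ i\in I[j-1]\setminus I(j)\}
\]
has $|X_j|+1$ letters.
Define $\widetilde T_j:B_j\to B_{j-1}$, linear over the $\xi_i$ with $i\in I(j)$, by
\[
\widetilde T_j\big(\xi_j^ms_\lambda(X_j)\big)=s_{(m,\lambda)}(X'_j).
\]
Here $\lambda$ is a partition with $|X_j|$ nonnegative parts, and Schur polynomials are defined as ratios of alternants.
Put $\widetilde T=\tau\widetilde T_1\cdots\widetilde T_n$.

\begin{lem}\label{l-tilde}
We have $\Tr T=(q)_\omega\Tr\widetilde T$.
\end{lem}

\begin{proof}
The map $\widetilde T_j$ renames $\{\xi_j\}\cup X_j$ as $X'_j$, multiplies by the monomial with exponents $(|X_j|,\dots,1,0)$, antisymmetrizes, and divides by the Vandermonde product.
So it is linear over the ring $\Lambda$ of symmetric polynomials in all $\omega$ variables.
Let $J_j\subset B_j$ be the ideal generated by the homogeneous elements of $\Lambda$ of positive degree.
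Modulo $J_{j-1}$ we have $\prod_{x\in X'_j}(1-xz)\prod_{i\in I(j)}(1-\xi_iz)\equiv1$, and hence
\[
s_{(m)}(X'_j)\equiv(-1)^me_m(\xi_i: i\in I(j)).
\]
So $\widetilde T_j$ and $T_j$ agree on $A_j$ modulo $J_{j-1}$. Also $\widetilde T_jJ_j\subseteq J_{j-1}$.
It follows that $T$ and $\widetilde T$ preserve $J_n$ and induce the same map on $A_n/J_n$.
Now $A_n$ is a free graded $\Lambda$-module, and $\Lambda$ has Hilbert series $1/(q)_\omega$.
So the induced map has trace $(q)_\omega\Tr\widetilde T$.

It remains to show that $T$ is nilpotent on $J_n$.
A high power of $T$ factors through $T_{n-\omega+1}\cdots T_n$.
This map sends $F$ to the constant term, in the $\xi_j$ with $j\in I[n]$, of
\[
F\prod_{j\in I[n]}\ \prod_{i\in I(j)}\frac{\xi_j-\xi_i}{\xi_j}.
\]
Each $\xi_j$ has exponent at most $\omega-1$ in the denominator.
The numerator is divisible by the Vandermonde product $\Delta$ of these $\omega$ variables.
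If $G\in\Lambda$ is homogeneous of positive degree, then $G\Delta$ is antisymmetric of degree greater than $\binom\omega2$.
So each of its monomials has an exponent at least $\omega$.
Hence the constant term is zero for $F\in J_n$.
\end{proof}

\subsection{Evaluation of the trace}
For $0\le d\le\omega$, call an $n$-periodic set $S$ \emph{saturated of level $d$} if
\[
j\in S\iff|S\cap I(j)|<d\qquad\text{for all }j\in\Z.
\]
Then every clique has at most $d$ points of $S$, and $I[j]$ has exactly $d$ for $j\notin S$.
So the level is $d(S)=\max_j|S\cap I[j]|$.
If $S\supseteq S'$ are saturated, then
\begin{equation}\label{e-diff}
\text{every clique has at most $d(S)-d(S')$ points of $S\setminus S'$.}
\end{equation}
To see this, count in $I[j]$, where $j$ is the largest such point.

\begin{lem}\label{l-sat}
We have $\Tr\widetilde T=\sum q^{d(S^1)+d(S^2)+\cdots}$, where the sum is over the sequences $S^1\supseteq S^2\supseteq\cdots$ of saturated sets that are eventually empty.
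\end{lem}

\begin{proof}
Use the bases $\xi^\alpha s_\lambda(X_j)$ of the $B_j$.
The \emph{content} of a basis element is the multiset of the $\omega$ entries of $(\alpha,\lambda)$, and its \emph{norm} is the sum of their squares.

If $m<\lambda_1$, the rule $s_{(\dots,m,l,\dots)}=-s_{(\dots,l-1,m+1,\dots)}$ shows that $s_{(m,\lambda)}$ is zero, or is $\pm s_\eta$ for a partition $\eta$ of smaller norm.
For a partition $\eta$, the expansion of $s_\eta(X'_j)$ in the basis of $B_{j-1}$ has nonnegative coefficients.
The monomials of $s_\eta$ are the rearrangements of $\eta$, each with coefficient $1$, and monomials of smaller norm.
So the basis elements that rearrange $\eta$ occur with coefficient $1$, and all others that occur have smaller norm.
Thus $\widetilde T_j$ never increases the norm.
It has terms of equal norm only when $(m,\lambda)$ is a partition, and these preserve the content.

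Only such terms contribute to the trace.
Recording the exponent $\alpha_j$ of each $\xi_j$, we find that $\Tr\widetilde T$ counts the following pairs $(\mathcal M,\alpha)$, each with weight $q$ to the sum of $\mathcal M$.
Here $\mathcal M$ is a multiset of $\omega$ nonnegative integers and $(\alpha_j)_{j\in\Z}$ is $n$-periodic.
For every $j$, the multiset $\alpha(I[j])$ is contained in $\mathcal M$, and $\alpha_j=\max\big(\mathcal M\setminus\alpha(I(j))\big)$.

For such a pair, $S^t=\{j:\alpha_j\ge t\}$ is saturated, and its level is the number of entries of $\mathcal M$ that are at least $t$.
Conversely, a sequence $(S^t)$ determines $\alpha$ and $\mathcal M$ by these rules.
The containment follows from \eqref{e-diff}, with $S^0=\Z$, and the maximum condition follows from saturation.
Finally, the sum of $\mathcal M$ is $\sum_{t\ge1}d(S^t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-zero}]
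By Lemma~\ref{l-cycle}, $S_k$ is saturated of level $R_k$ for $0\le k\le s$. We show that there are no other saturated sets.
Let $S$ be saturated of level $d$, and let $k$ be maximal with $S_k\subseteq S$.
Suppose that $i\in S\setminus S_k$, and put $j=h_{k+1}(i)$.
The points of $S\setminus S_k$ in $I(j)$ lie in $(i,h(i))$, so together with $i$ they form a clique.
By \eqref{e-diff} there are fewer than $d-R_k$ of them.
Hence $|S\cap I(j)|<d$ and $j\in S$.
So $S\setminus S_k$ is stable under $h_{k+1}$, and therefore contains its only cycle $C_{k+1}$.
This contradicts the choice of $k$, so $S=S_k$.

Lemma~\ref{l-sat} now gives $\Tr\widetilde T=\prod_{k=1}^s(1-q^{R_k})^{-1}$.
Combine this with \eqref{e-trace} and Lemma~\ref{l-tilde}.
\end{proof}

\section{The necessity of the anchoring condition}\label{s-nec}

The \emph{greedy chain} $g_1<\dots<g_n$ is defined as follows: $g_1=1$, and $g_{t+1}$ is the least integer at least $h(g_t)$ that is incongruent to $g_1,\dots,g_t$ modulo $n$.
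Among the chains $Y$ of $n$ positive integers, it is the only one with the property
\begin{equation}\label{e-greedy}
\text{if $y\in Y$, $1\le j<y$ and $j\equiv y\ (\mathrm{mod}\ n)$, then $j\in O(i)$ for some $i\in Y$.}
\end{equation}
Indeed, the greedy chain has this property by construction, and a chain that first differs from it at the $t$th term violates it at $j=g_t$.
Let $G(d)$ be the number of $t$ with $g_t\le dn$.
Lemma~\ref{l-nec} follows at once from the next two lemmas.

\begin{lem}\label{l-val}
If \eqref{e-Phi} holds, then $\sum_{d\ge1}(n-G(d))=\sum_{d\ge1}\delta_d$.
\end{lem}

\begin{proof}
By \eqref{e-phi} and Euler's expansion, for every $k\in\Z$,
\[
(qv)_\infty\lim_{u\to\infty}u^{-k}\phi(x^k)=(q^{k+1}v)_\infty=\sum_{m\ge0}\frac{(-v)^mq^{\binom{m+1}2}}{(q)_m}\,q^{mk}.
\]
Since $W$ has degree $0$, we obtain an identity of power series in $v$:
\begin{equation}\label{e-Jackson}
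(qv)_\infty^n\,\Phi(\infty,v)=\sum_{m_1,\dots,m_n\ge0}W(q^{m_1},\dots,q^{m_n})\prod_{i=1}^n\frac{(-v)^{m_i}q^{\binom{m_i+1}2}}{(q)_{m_i}}.
\end{equation}
Fix a term. Extend the exponents by $m_{j+n}=m_j-1$, and let $Y=\{j: m_j=0\}$.
This is a complete residue system of positive integers, and
\[
W(q^{m_1},\dots,q^{m_n})=\prod_{i\in Y}\prod_{j\in O(i)}(1-q^{-m_j}).
\]
The product vanishes unless $Y$ is a chain.
In that case the sets $O(i)$, $i\in Y$, are disjoint. So its order at $q=0$ is at least
\[
-\sum_{j\ge1}\max(m_j,0)=-\sum_{i=1}^n\binom{m_i+1}2,
\]
with equality exactly when \eqref{e-greedy} holds.
Thus every term of \eqref{e-Jackson} is regular at $q=0$, and only the greedy chain survives there.
At $q=0$ the right side is therefore $\pm v^{\sum_d(n-G(d))}$.

On the other hand, \eqref{e-Phi} gives $\Phi(\infty,v)=(\CT W)\prod_d\big(v(1-q^d)/(1-q^dv)\big)^{\delta_d}$, and $\CT W$ is a polynomial in $q$.
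So at $q=0$ the left side of \eqref{e-Jackson} is a constant times $v^{\sum_d\delta_d}$.
\end{proof}

\begin{lem}\label{l-G}
We have $G(d)\ge\ce{\mu(d)}$ for all $d\ge1$. If $h$ is not anchored, the inequality is strict for some $d$.
\end{lem}

\begin{proof}
We use the following comparison.
Let $w,w'$ be functions on $\Z$ such that every $j\le y$ satisfies $w(j)\le w'(j)$ or $w(I[j])\le w'(I[j])$.
Cutting off $\{j\}$ or $I[j]$ from right to left, we get $w([y',y])\le w'([y',y])$ for arbitrarily negative $y'$.

Let $Z^*=\{g_t+en:\ 1\le t\le n,\ e\ge0\}$. It has $G(d)$ points in $((d-1)n,dn]$.
Let $j$ be a point of this interval outside $Z^*$.
By \eqref{e-greedy}, each $j-en$ with $0\le e<d$ lies in some $O(g_t)$, and then $g_t+en\in I[j]$.
These $d$ points are distinct, so
\begin{equation}\label{e-Z}
|Z^*\cap I[j]|\ge\ce{j/n}\qquad(j\ge1,\ j\notin Z^*).
\end{equation}
For $d\le\omega$, put $V=\{g_t: g_t\le dn\}+n\Z$.
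By \eqref{e-Z} and periodicity, $|V\cap I[j]|\ge d$ for all $j\notin V$.
Comparing $w_d$ with $\mathbf 1_V$ gives $G(d)\ge\mu(d)$.
In particular $G(\omega)=n$, and the first assertion follows for all $d$.

Now suppose that $h_k^{\ell_k}(\nu_k)\le r_kn$ for some $k$.
Let $y_i$ be the least positive element of $C_i$, and put
\[
Y_i=\{h_i^t(y_i):\ 0\le t<\ell_i\}\quad(i<k),\qquad Y_k=\{h_k^t(\nu_k):\ 0\le t\le\ell_k\}.
\]
The points of $Y_k$ are pairwise incongruent.
Indeed, by monotonicity all orbits of $h_k$ advance at the same average rate $r_kn/\ell_k$.
As $\gcd(\ell_k,r_k)=1$, a congruence would force $h_k^{\ell_k}(\nu_k)=\nu_k+r_kn$.
So every $Y_i$ is a chain.

By Lemma~\ref{l-cycle}, $h_i^t(y_i)\le en$ if and only if $t<e\ell_i/r_i$. Also $h_k^t(\nu_k)\le h_k^t(y_k)$.
Hence $Y_i\subseteq[1,r_in]$ and
\begin{equation}\label{e-Y}
|Y_i\cap[1,en]|\ge\ce{e\ell_i/r_i}\qquad(1\le e\le r_i),
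\end{equation}
with strict inequality for $i=k$ and $e=r_k$. Put
\[
Z=\bigcup_{i\le k}\ \bigcup_{e\ge R_{i-1}}(Y_i+en).
\]
Let $R_{i-1}<d\le R_i$ with $i\le k$.
The interval $((d-1)n,dn]$ contains $L_{i-1}+|Y_i\cap[1,(d-R_{i-1})n]|$ points of $Z$.
By \eqref{e-Y} this is at least $\ce{\mu(d)}$, and it is larger for $d=R_k$.
For $j$ in this interval, $I[j]$ contains at most $R_{i-1}$ points of $S_{i-1}$.
It also contains at most one point of each $Y_i+en$ with $R_{i-1}\le e<d$, and no other point of $Z$.
So $|Z\cap I[j]|\le d=\ce{j/n}$.
By \eqref{e-Z} we may compare $\mathbf 1_Z$ with $\mathbf 1_{Z^*}$ up to $y=R_kn$, and we obtain
\[
\sum_{d=1}^{R_k}G(d)=|Z^*\cap[1,R_kn]|\ge|Z\cap[1,R_kn]|>\sum_{d=1}^{R_k}\ce{\mu(d)}.\qedhere
\]
\end{proof}

\end{document}
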